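# Upper bounds on the radial excitation energies of hidden-charm tetraquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first radial excitations of hidden-charm tetraquarks are commonly placed 500–600 MeV above the ground states, and $Z(4430)$ is accordingly identified as the radial partner of $Z_c(3900)$. We derive rigorous upper bounds on this spacing in the four-body quark model. The main inequality holds for relativistic kinematics, arbitrary quark masses, any local color- and spin-dependent potential, and every pair of consecutive levels. For the potential $C\ln r$, which expresses the flavor independence behind that identification, it gives $\Delta\le 2C/3$ for any color mixing. This is 500 MeV when the quarkonium spacing is 602 MeV. For nonrelativistic color-triplet tetraquarks with a Coulomb-plus-linear potential, a second theorem gives a closed-form bound, equal to 456, 494 and 528 MeV for three standard parameter sets. The measured $Z(4430)-Z_c(3900)$ splitting is $591^{+15}_{-18}$ MeV. In these models $Z(4430)$ therefore cannot be the first radial excitation unless spin forces supply the difference.

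## I. Introduction

Among the charmonium-like states found since 2003, the charged ones are the clearest candidates for tetraquarks. Two of them, $Z_c(3900)$ and $Z(4430)$, have $J^{PC}=1^{+-}$ and masses $3887.1\pm2.6$ and $4478^{+15}_{-18}$ MeV [1]. Their splitting almost equals that between $\psi(2S)$ and $J/\psi$. Since quarkonium spacings hardly depend on flavor, $Z(4430)$ was proposed as the first radial excitation of $Z_c(3900)$ [2]. Two-body diquark models [3] and QCD sum rules [4] support a radial interpretation, and such pairings are still used to guide the choice of continuum thresholds [5]. Molecular interpretations also exist [6].

Recently, Yu *et al.* [7] treated the problem as a four-body one in the relativized quark model [8]. They obtained radial spacings of about 500–550 MeV and supported the same assignment. Four-body calculations with much larger bases are now available for other flavor contents [9].

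All of these results are estimates for particular inputs. A variational calculation bounds each mass from above, but it does not bound a mass difference. Hall–Post inequalities give lower bounds on tetraquark ground states [10]. We know of no previous bound on their radial spacing.

The closest methods are the monopole sum rules of nuclear physics [11] and the commutator inequalities for Klein–Gordon operators [12]. For a nonrelativistic ground state, Eq. (6) below follows from the sum rules of Ref. [11] and the uncertainty relation. That argument needs a kinetic energy quadratic in the momenta. We replace the monopole operator $r^2$ by the logarithm of the probability density. This covers relativistic quarks and all levels, and leads to a bound in which no quark mass appears.

Section II specifies the model, Sec. III presents the bounds, and Sec. IV compares them with the data. Conclusions are drawn in Sec. V, and the second theorem is proved in the Appendix.

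## II. Theoretical framework

Consider $N$ quarks and antiquarks in their rest frame. The Jacobi coordinates form a vector $x$ with $d=3(N-1)$ components. With the rest masses subtracted, the Hamiltonian is

$$H=T+V(x),\qquad T=\sum_i(\varepsilon_i-m_i),\qquad \varepsilon_i=\sqrt{p_i^2+m_i^2},\tag{1}$$

where $m_i\ge0$ and $V(x)$ is a Hermitian matrix in color and spin. The nonrelativistic version has $T=\sum_i p_i^2/2m_i$. In the applications,

$$V=\sum_{i<j}g_{ij}\,v(r_{ij})+W,\qquad g_{ij}=-\tfrac34\,\mathbf F_i\cdot\mathbf F_j,\tag{2}$$

where $\mathbf F_i$ are the color generators and $W$ contains the spin forces. On color singlets $(\sum_i\mathbf F_i)^2=0$, and $\mathbf F_i^2=4/3$, so that

$$\sum_{i<j}g_{ij}=N/2 .\tag{3}$$

Compact tetraquarks are defined by restricting $H$ to a model space $\mathcal H$, on which we take $H$ to be bounded below. Let $E_1\le E_2\le\cdots$ be the converged Rayleigh–Ritz levels in $\mathcal H$, and put $\Delta_n=E_{n+1}-E_n$. We may suppose that the first $n$ levels have orthonormal eigenfunctions $\psi_1,\dots,\psi_n$, since otherwise $\Delta_n=0$. Define

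$$\rho=\sum_{j\le n}|\psi_j|^2,\qquad \langle O\rangle=\frac1n\sum_{j\le n}\langle\psi_j|O|\psi_j\rangle .$$

The dilations $U_\lambda\psi(x)=e^{-d\lambda/2}\psi(e^{-\lambda}x)$ define a scaled energy and its curvature,

$$\mathcal E(\lambda)=\langle T(e^{-\lambda}p)+V(e^{\lambda}x)\rangle,\qquad \mathcal K=\mathcal E''(0).\tag{4}$$

We make two assumptions.

* **(A)** $\mathcal H$ is invariant under dilations and, if $\Delta_n>0$, under multiplication by bounded functions of $\rho$.
* **(B)** $\langle T\rangle$ and $\int\rho\,\|V(e^\lambda x)\|\,dx$ are finite for small $\lambda$, and $\mathcal E$ can be differentiated twice under the integral.

Assumption (B) is the regularity needed for the virial theorem and its next derivative. Assumption (A) holds for the usual model spaces. One is a fixed color configuration with unrestricted spatial dependence. Another is the space of Ref. [7], spanned by functions of the three Jacobi lengths with $\bar3\otimes3$ and $6\otimes\bar6$ mixed. Either may be restricted to given conserved quantum numbers. Indeed, if $\Delta_n>0$, the first $n$ states form complete multiplets, so $\rho$ is invariant under the symmetries.

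We also need the representation [13]

$$\langle\phi|T|\phi\rangle=\sum_i\int dx\,d^3y\;J_i(y)\,|\phi-\phi'|^2,\qquad J_i(y)=\frac{m_i^2K_2(m_iy)}{4\pi^2y^2}>0 .\tag{5}$$

A prime means that particle $i$ is displaced by $\mathbf y$, and $K_2$ is a modified Bessel function. For $m_i=0$, $J_i=1/(2\pi^2y^4)$.

## III. Analytical results

### A. A relativistic bound on all level spacings

**Theorem 1.** *Under (A) and (B), for either kinematics and every $n$,*

$$\Delta_n^2\le\frac{8}{d^2}\,\langle T\rangle\,\mathcal K ,\tag{6}$$

*and, with $\mathcal D=x\cdot\nabla$,*

$$\Delta_n\le\frac1d\,\big\langle \mathcal D(\mathcal D+3)V\big\rangle .\tag{7}$$

*The constant 8 is optimal.*

*Proof.* Let $\Pi$ project on $\psi_1,\dots,\psi_n$, and put $\Pi^\perp=1-\Pi$. Sums over $j$ and $k$ run from 1 to $n$.

**Step 1: dilations.** Put $t_k=\sum_j|\langle\psi_k|U_\lambda\psi_j\rangle|^2\le1$. Then $\sum_j\|\Pi^\perp U_\lambda\psi_j\|^2=\sum_k(1-t_k)$. Since $H\ge E_{n+1}$ on the range of $\Pi^\perp$,

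$$n[\mathcal E(\lambda)-\mathcal E(0)]\ge\sum_k(E_{n+1}-E_k)(1-t_k)\ge\Delta_n\sum_j\|\Pi^\perp U_\lambda\psi_j\|^2 .\tag{8}$$

Hence $\mathcal E'(0)=0$ and $\mathcal K\ge0$. This proves (6) if $\Delta_n=0$, so let $\Delta_n>0$.

Equation (8) at $\pm\lambda$ gives $\|[U_\lambda,\Pi]\|=O(\lambda)$. Therefore $\Pi$ maps the domain of the generator $A=-(x\cdot\nabla+d/2)$ into itself. That domain is dense and $\Pi$ has finite rank, so it contains every $\psi_j$. Dividing (8) by $\lambda^2$ and letting $\lambda\to0$ gives

$$\Delta_n\sum_j\|\Pi^\perp A\psi_j\|^2\le n\mathcal K/2 .\tag{9}$$

**Step 2: the logarithm of the density.** For $0<\delta<1$ define

$$Q=\tfrac12\ln\rho_\delta,\qquad \rho_\delta=\min\{\max(\rho,\delta),1/\delta\}.$$

The function $Q$ is bounded, and $Q\psi_j$ and $Q^2\psi_j$ are Lipschitz functions of $(\psi_1,\dots,\psi_n)$. They are therefore trial states of finite energy in $\mathcal H$.

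Let $I=\sum_j\langle Q\psi_j|H-E_j|Q\psi_j\rangle$. The contributions $(E_k-E_j)|\langle\psi_k|Q\psi_j\rangle|^2$ with $j,k\le n$ cancel in pairs, so

$$\Delta_n\sum_j\|\Pi^\perp Q\psi_j\|^2\le I .\tag{10}$$

The eigenvalue equation gives $E_j\|Q\psi_j\|^2=\mathrm{Re}\langle Q^2\psi_j|H|\psi_j\rangle$. As $V$ commutes with $Q$, it drops out of $I$. Equation (5) then yields the localization formula (cf. Ref. [14])

$$I=\sum_i\int dx\,d^3y\;J_i\,(Q-Q')^2\,\mathrm{Re}\sum_j\psi_j^\dagger\psi_j' .$$

With $f=\sqrt\rho$ we have, pointwise,

$$(Q-Q')^2\sum_j|\psi_j||\psi_j'|\le ff'\ln^2\frac f{f'}\le(f-f')^2\le\sum_j|\psi_j-\psi_j'|^2 .\tag{11}$$

The middle inequality is $|s|\le|2\sinh(s/2)|$ with $s=\ln(f/f')$. Comparison with (5) gives

$$I\le n\langle T\rangle .\tag{12}$$

In the nonrelativistic case $I=\sum_i\int\rho|\nabla_iQ|^2/2m_i$. Then (12) follows from $\rho|\nabla_iQ|^2\le|\nabla_if|^2\le\sum_j|\nabla_i\psi_j|^2$.

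**Step 3: the overlap.** Since $Q$ is Hermitian and $A$ is anti-Hermitian, $\mathrm{Re}\,\mathrm{tr}(\Pi Q\Pi A\Pi)=0$. Thus

$$\mathrm{Re}\sum_j\langle\Pi^\perp Q\psi_j|\Pi^\perp A\psi_j\rangle=-\frac12\int Q\,\nabla\!\cdot(x\rho)=\frac14\int x\cdot\nabla\rho_\delta=-\frac d4\int(\rho_\delta-\delta).\tag{13}$$

There are no surface terms, because $\rho$ and $x\cdot\nabla\rho$ are integrable and $0\le\rho_\delta-\delta\le\rho$. The right side tends to $-nd/4$ as $\delta\to0$. The Schwarz inequality, with (9), (10) and (12), now gives

$$\Delta_n^2\,(nd/4)^2\le n\langle T\rangle\cdot n\mathcal K/2,$$

which is (6).

**Step 4: elimination of the masses.** Differentiating (4), and using $\mathcal E'(0)=0$, we find

$$\langle\mathcal DV\rangle=\sum_i\Big\langle\frac{p_i^2}{\varepsilon_i}\Big\rangle,\qquad \mathcal K=\sum_i\Big\langle\frac{2p_i^2}{\varepsilon_i}-\frac{p_i^4}{\varepsilon_i^3}\Big\rangle+\langle\mathcal D^2V\rangle .\tag{14}$$

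Because $\varepsilon-m\le p^2/\varepsilon$,

$$2(\varepsilon-m)=\frac{p^2}{\varepsilon}+\frac{(\varepsilon-m)^2}{\varepsilon}\le\frac{p^2}{\varepsilon}+\frac{p^4}{\varepsilon^3}.\tag{15}$$

The $p^4$ terms cancel when (14) and (15) are combined, leaving

$$2\langle T\rangle+\mathcal K\le\langle3\mathcal DV+\mathcal D^2V\rangle.$$

For nonrelativistic kinematics this is an equality. Equation (7) follows from $8\langle T\rangle\mathcal K\le(2\langle T\rangle+\mathcal K)^2$.

Finally, for the nonrelativistic isotropic oscillator on functions of $|x|$, one has $\Delta_1=2\omega$, $\langle T\rangle=d\omega/4$ and $\mathcal K=2d\omega$. Then (6) is an equality. ∎

With configuration mixing, the level next to the ground state may be just a spin or color partner. The proof also controls the radial mode itself. For a nondegenerate ground state, define the moments of the dilation strength,

$$S_{\pm1}=\langle\Pi^\perp A\psi_1|(H-E_1)^{\pm1}|\Pi^\perp A\psi_1\rangle .$$

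Fatou's lemma applied to $[\mathcal E(\lambda)-\mathcal E(0)]/\lambda^2$ gives $S_1\le\mathcal K/2$. Equations (12) and (13) give $(d/4)^2\le\langle T\rangle S_{-1}$. So (6) and (7) also hold for the mean radial excitation energy $\sqrt{S_1/S_{-1}}$, to which levels without dilation strength do not contribute.

The momentum-dependent factors of Refs. [7,8] make the one-gluon-exchange terms a bounded nonlocal operator with kernel $B(x,x')$. By (11), this adds to $I$ at most

$$nT_B=\frac12\iint dx\,dx'\,\|B(x,x')\|\sum_j|\psi_j(x)-\psi_j(x')|^2 .$$

Equation (6) then holds with $\langle T\rangle+T_B$ in place of $\langle T\rangle$, and with $B$ included in $\mathcal K$. We have not evaluated these expectation values.

### B. Logarithmic and power-law potentials

Nonrelativistic quarkonium spacings are independent of the quark mass precisely for $v=C\ln(r/r_0)$. The $2S$–$1S$ spacing is then $0.803\,C$ [15]. For this potential and $W=0$, Eq. (3) gives $\mathcal DV=NC/2$ and $\mathcal D^2V=0$ as operator identities. No knowledge of the wave function is needed.

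**Corollary.** *For the logarithmic potential with $W=0$, and for all quark masses, all color mixings and all $n$,*

$$\Delta_n\le\frac{NC}{2(N-1)}\quad\text{(relativistic)},\qquad \Delta_n\le\frac{\sqrt2\,NC}{3(N-1)}\quad\text{(nonrelativistic)}.\tag{16}$$

The first bound is (7). The second is (6) with $\langle T\rangle=NC/4$ and $\mathcal K=NC$.

We take $C=0.75$ GeV. This gives a quarkonium spacing of 602 MeV, close to the spin-averaged charmonium value of 605 MeV. For tetraquarks,

$$\Delta_n\le 500\ \text{MeV}\quad\text{(relativistic)},\qquad \Delta_n\le472\ \text{MeV}\quad\text{(nonrelativistic)}.\tag{17}$$

The reduction has a simple origin. Compared with a meson, a tetraquark has twice the virial $\mathcal DV$ but three times as many internal coordinates. A pointlike diquark approximation removes this difference.

For baryons, the relativistic bound is 563 MeV. The radial candidates $N(1440)$, $\Lambda_c(2765)$ and $\Lambda_b(6070)$, with spacings of about 500, 480 and 450 MeV [1], all satisfy it.

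Spin forces add $\langle\mathcal D(\mathcal D+3)W\rangle/9$ to the tetraquark bound (7). Suppose that $W$ is homogeneous of degree $-\eta$, with $0\le\eta\le3$, and that the assumptions of Sec. II hold. The added term is then $-\eta(3-\eta)\langle W\rangle/9$, so

$$\Delta_n\le\tfrac23C+\tfrac14h,\qquad h=\max(0,-\langle W\rangle).\tag{18}$$

Next take $v=v_0+v_1r^\nu$ with $\nu,v_1>0$, and $W=0$. Equations (14) and (15) give $2\langle T\rangle\ge\nu\langle V-2v_0\rangle$. Hence (7) implies

$$\Delta_1\le\frac{2\nu(\nu+3)}{9(\nu+2)}\,(E_1-2v_0).\tag{19}$$

Martin's potential has $\nu=0.1$, $v_0=-8.064$ GeV and $m_c=1.8$ GeV [16]. A ground-state mass of at most 4.1 GeV then means $E_1\le0.5$ GeV. Thus $\Delta_1\le546$ MeV for any light-quark masses and either kinematics.

### C. The Coulomb-plus-linear potential

For $v=br-a/r$, the right side of (7) depends on the wave function. A different argument gives an explicit bound in the nonrelativistic case. Let the quark masses be $m$ and $M$, and define

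$$k(\beta)=\frac{4(b\beta+a\beta^3)}{3\sqrt\pi},\qquad \mu=\frac{m(2M+m)}{2(M+m)},\qquad G(\beta)=\frac{4\beta^2}{M}-\frac{b/\beta+3a\beta}{12\sqrt\pi}.$$

**Theorem 2.** *Consider the nonrelativistic $(qc)_{\bar3}(\bar q\bar c)_3$ system with $W=0$, $b>0$ and $a\ge0$. Choose positive numbers $\beta_l,\beta_h$ such that, with $k_{l,h}=k(\beta_{l,h})$,*

$$\beta_l^4\ge\mu k_l,\qquad \beta_h^4\ge\frac M{16}\,(2k_h+3k_l).\tag{20}$$

*Then the two lowest $L^P=0^+$ levels that are spatially even under charge conjugation satisfy*

$$\Delta_1\le\max\{G(\beta_h),0\}+0.024\,a\,(7\beta_l+\beta_h)+0.0065\sqrt{\frac{6k_l}{m}+\frac{3(3k_l+k_h)}{2M}} .\tag{21}$$

No restriction is placed on the internal orbital angular momenta. Table I evaluates (21) for the central parts of three standard potentials. Each row can be checked by substitution in (20) and (21).

**TABLE I.** Bounds from Theorem 2. Masses and $\beta_{l,h}$ are in GeV, and $b$ is in GeV². The three terms of (21) are rounded up.

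| Potential | $a$ | $b$ | $M$ | $m$ | $\beta_l$ | $\beta_h$ | Bound (MeV) |
|---|---|---|---|---|---|---|---|
| Cornell [17] | 0.52 | 0.183 | 1.84 | 0.335 | 0.395 | 0.478 | $444+41+9=494$ |
| AL1 [18] | 0.5069 | 0.1653 | 1.836 | 0.315 | 0.373 | 0.459 | $410+38+8=456$ |
| Barnes *et al.* [19] | 0.7281 | 0.1425 | 1.4794 | 0.33 | 0.384 | 0.440 | $464+55+9=528$ |
| AL1, $q=s$ | 0.5069 | 0.1653 | 1.836 | 0.577 | 0.475 | 0.493 | $479+47+8=534$ |

## IV. The radial excitations of hidden-charm tetraquarks

### A. The $qc\bar q\bar c$ ($q=u/d$) system

The splitting between $Z(4430)$ and $Z_c(3900)$ is $591^{+15}_{-18}$ MeV. It exceeds the relativistic bound (17) by 91 MeV, and the three nonstrange bounds of Table I by 97, 135 and 63 MeV. The flavor independence that motivated the assignment thus contradicts it once all four quarks are dynamical.

The original Belle mass of 4433 MeV, used in Ref. [7], gives a splitting of 546 MeV, which also exceeds these four bounds. A recent measurement quoted in Ref. [6], $4452\pm16^{+55}_{-33}$ MeV, gives 565 MeV. Its uncertainty reaches the weakest of the four.

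Spin forces would have to supply the difference. Under the assumptions of (18), a spacing of 591 MeV needs a spin attraction $h\ge364$ MeV. For Gaussian-smeared spin forces we have only an estimate, taken from the tables of Ref. [7]. Their $(2J+1)$-weighted centroids are 4079 and 4598 MeV. The lowest $1^{+-}$ state lies 177 MeV below the first centroid. Its radial spacing, 526 MeV, exceeds the centroid spacing by only 7 MeV, far less than is required.

The spacing of 526 MeV does not conflict with our theorems. It comes from a different potential, whose string tension was raised from the meson value $0.18$ GeV² to $0.23$ GeV².

If $Z_c(3900)$ is a compact ground state, (17) places its first radial excitation at or below 4.39 GeV, up to the spin correction. The corresponding limits from Table I range from 4.35 to 4.42 GeV. The mass of $Z_c(4200)$ is allowed, while $Z(4430)$ would have to be a higher excitation or a state of another kind.

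### B. The $sc\bar s\bar c$ system

Equation (17) applies unchanged, because it contains no quark mass. The pairs $X(3915)$, $X(4500)$ and $X(4140)$, $X(4685)$ have been assigned as $1S$ and $2S$ states [5]. Their splittings are about 550–580 MeV, depending on the measurement, and about 540 MeV. Both exceed 500 MeV. The first also exceeds the AL1 bound of 534 MeV, whereas the second is compatible with that bound within errors.

### C. The $qc\bar s\bar c$ ($q=u/d$) system

If $Z_{cs}(4000)$ is a compact ground state, (17) requires a radial partner below about 4.51 GeV, again up to the spin correction. The lowest $1^+$ levels of the two bands in Ref. [7], at 4034 and 4498 MeV, are consistent with this bound.

## V. Conclusions

We have proved an upper bound on every level spacing of a relativistic few-quark Hamiltonian with a local color- and spin-dependent potential. For the logarithmic potential it limits tetraquark spacings to $2C/3$, about 83% of the nonrelativistic quarkonium spacing, for all quark masses and any color mixing. A second, closed-form bound leads to the same conclusion about $Z(4430)$ for standard nonrelativistic Coulomb-plus-linear potentials. In both cases the central forces cannot produce the $Z(4430)-Z_c(3900)$ splitting as a first radial excitation.

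These results concern the discrete levels of compact-tetraquark models, and not resonance poles in the meson–meson continuum. We have not obtained a numerical bound for the full momentum-dependent Hamiltonian of Ref. [7], and the effect of Gaussian-smeared spin forces is estimated rather than bounded.

## Appendix: Proof of Theorem 2

The color factors are $g_{qc}=g_{\bar q\bar c}=1/2$, and $1/4$ for the other four pairs. Use three mass-weighted Jacobi vectors, so that $T=p^2/2$ and $\mathbf r_{ij}=\ell_{ij}^Tx$, with $\ell_{ij}^T\ell_{ij}=1/m_i+1/m_j$. Sums run over the six pairs, whose labels we suppress.

**1. The optimal Gaussian.** Let $\Phi\propto\exp(-x^T\Omega x/2)$, where $\Omega$ is a positive $3\times3$ matrix. Each pair separation has density proportional to $e^{-\beta^2r^2}$, with $\beta^{-2}=\ell^T\Omega^{-1}\ell$. The energy is

$$E_G=\frac34\,\mathrm{tr}\,\Omega+\frac{2}{\sqrt\pi}(X-Y),\qquad X=b\sum g/\beta,\qquad Y=a\sum g\beta .$$

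It tends to $+\infty$ if an eigenvalue of $\Omega$ tends to zero or infinity. It therefore has a minimum among the matrices invariant under charge conjugation. The gradient at that point is also invariant, so it vanishes in all directions. This gives

$$\Omega^2=\sum g\,k(\beta)\,\ell\ell^T,\qquad \mathrm{tr}\,\Omega=\frac{4(X+Y)}{3\sqrt\pi},\qquad E_G=\frac{3X-Y}{\sqrt\pi}.\tag{A1}$$

**2. Lower bound on $E_1$.** We use a decomposition of the Hall–Post type [10]. The momentum $\mathbf P=\beta^2\ell^T\Omega^{-1}p$ is conjugate to $\mathbf r$. By (A1), $T=\sum g\,k\,\mathbf P^2/2\beta^4$, and so

$$H=\sum g\left[\Big(\frac{2b\,\mathbf P^2}{3\sqrt\pi\,\beta^3}+br\Big)+\Big(\frac{2a\,\mathbf P^2}{3\sqrt\pi\,\beta}-\frac ar\Big)\right].$$

The ground energies of $cP^2+br$ and $cP^2-a/r$ are $2.338107\ldots(cb^2)^{1/3}$ and $-a^2/4c$. Hence $E_1\ge1.68775X-0.664671Y$, and

$$E_G-E_1\le0.00482X+0.10049Y\le0.0065\,\mathrm{tr}\,\Omega+0.096\,Y .\tag{A2}$$

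**3. Upper bound on $E_2$.** Let $L_n$ denote the Laguerre polynomial $L_n^{1/2}$, and put $z=\beta^2r^2$ for each pair. Take the normalized state $\chi=\sqrt{2/3}\,L_1(z_{c\bar c})\,\Phi$, which has the required symmetries. It is a variation of $\Phi$ within the normalized Gaussian family. Therefore $\langle\chi|\Phi\rangle=\langle\chi|H|\Phi\rangle=0$, and the Rayleigh–Ritz principle gives

$$E_2\le\max\{E_G,\langle\chi|H|\chi\rangle\}.$$

Write $H=H_0+\sum g\tilde v$, where $H_0=(p^2+x^T\Omega^2x)/2$ and $\tilde v=v-kr^2/2$. Since $\Phi$ is the ground state of $H_0$,

$$\langle H_0\rangle_\chi-\langle H_0\rangle_\Phi=\tfrac12\big\langle|\nabla(\chi/\Phi)|^2\big\rangle_\Phi=4\beta_{c\bar c}^2/M .$$

For the remaining terms we use

$$\chi^2/\Phi^2=1-\tfrac43L_1(z_{c\bar c})+\tfrac43L_2(z_{c\bar c}).$$

By Mehler's formula, the Gaussian average of $L_n(z_{c\bar c})$ at fixed $\mathbf r$ is $\gamma^{2n}L_n(z)$. Here $\gamma$ is the correlation coefficient of $\mathbf r$ and $\mathbf r_{c\bar c}$. Moreover,

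$$\langle L_1r^\nu\rangle_\Phi=-\frac\nu2\langle r^\nu\rangle_\Phi,\qquad \langle L_2r^\nu\rangle_\Phi=\frac{\nu(\nu-2)}8\langle r^\nu\rangle_\Phi .$$

With $\langle r\rangle_\Phi=2/(\sqrt\pi\beta)$, $\langle r^{-1}\rangle_\Phi=2\beta/\sqrt\pi$ and $\langle r^2\rangle_\Phi=3/(2\beta^2)$, we find $\langle L_1\tilde v\rangle_\Phi=0$ and

$$\langle\tilde v\rangle_\chi-\langle\tilde v\rangle_\Phi=-\gamma^4\,\frac{b/\beta+3a\beta}{3\sqrt\pi}\le0 .$$

Keeping only the $c\bar c$ term, for which $\gamma=1$ and $g=1/4$, we obtain

$$E_2-E_G\le\max\{G(\beta_{c\bar c}),0\}.\tag{A3}$$

The right side is nondecreasing in $\beta_{c\bar c}$, because $G(\beta)/\beta$ is increasing.

**4. Bounds on the widths.** For any vector $u$, two applications of the Schwarz inequality give

$$(\ell^Tu)^2\le\beta^{-2}\,u^T\Omega u\le\beta^{-2}\sqrt{u^Tu\;u^T\Omega^2u}.\tag{A4}$$

Let $\beta$ be the largest width parameter among the five pairs containing a light quark. Choose $u$ to displace a light quark of that pair by one unit relative to the other three particles. Then $u^Tu=\mu$, and the color factors of the three affected pairs sum to 1. Equations (A1) and (A4) give $\beta^4\le\mu k(\beta)$. Since $k(\beta)/\beta^4$ is decreasing, (20) implies $\beta\le\beta_l$.

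Next choose $u$ to displace $c$ and $\bar c$ by $\pm1/2$. Then $u^Tu=M/2$ and $u^T\Omega^2u\le k(\beta_{c\bar c})/4+3k_l/8$. Thus $\beta_{c\bar c}^4\le M[2k(\beta_{c\bar c})+3k_l]/16$, and (20) implies $\beta_{c\bar c}\le\beta_h$.

It follows that

$$Y\le\frac a4(7\beta_l+\beta_h),\qquad (\mathrm{tr}\,\Omega)^2\le3\,\mathrm{tr}\,\Omega^2\le\frac{6k_l}{m}+\frac{3(3k_l+k_h)}{2M}.$$

Inserting these bounds in the sum of (A2) and (A3) proves (21). ∎

## References

[1] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[2] L. Maiani, F. Piccinini, A. D. Polosa and V. Riquer, Phys. Rev. D **89**, 114010 (2014).

[3] D. Ebert, R. N. Faustov and V. O. Galkin, arXiv:0808.3912.

[4] Z.-G. Wang, arXiv:1405.3581; S. S. Agaev, K. Azizi and H. Sundu, arXiv:1706.01216.

[5] Z.-G. Wang, arXiv:2611.27612, and references therein.

[6] J.-B. Cheng, Z.-Y. Lin, J.-Z. Wang and S.-L. Zhu, arXiv:2601.20740.

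[7] G.-L. Yu, Z.-Y. Li, Z.-G. Wang, B. Wu, Z. Zhou and J. Lu, arXiv:2408.13826.

[8] S. Godfrey and N. Isgur, Phys. Rev. D **32**, 189 (1985).

[9] X.-H. Zheng, Y. Ma, L.-Z. Wen and S.-L. Zhu, arXiv:2608.28284.

[10] J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1803.06155 and arXiv:1910.08295, and references therein.

[11] O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. **51**, 267 (1979); J. W. Abraham *et al.*, arXiv:1311.5371.

[12] E. M. Harrell II and S. Yıldırım Yolcu, arXiv:0810.0059.

[13] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 7.12.

[14] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).

[15] C. Quigg and J. L. Rosner, Phys. Lett. B **71**, 153 (1977); Phys. Rep. **56**, 167 (1979).

[16] A. Martin, Phys. Lett. B **100**, 511 (1981).

[17] E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and T.-M. Yan, Phys. Rev. D **21**, 203 (1980).

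[18] B. Silvestre-Brac, Few-Body Syst. **20**, 1 (1996); parameters as listed in Ref. [9].

[19] T. Barnes, S. Godfrey and E. S. Swanson, Phys. Rev. D **72**, 054026 (2005).
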